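\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Controlled Rough Paths on Manifolds\\ Beyond Finite $p$-Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
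Driver and Semko integrated controlled one-forms along manifold valued paths controlled by a weak-geometric $p$-rough path with $p<3$. Later work covers every finite $p$. In this paper the assumption of finite $p$-variation is removed. The equivalence of the chart and gauge definitions, the gauge formula for the integral, and the existence and uniqueness theorem for rough differential equations are proved for rough paths with an arbitrary modulus of continuity. It is enough that the data be analytic, and every continuous path has a lift to which the theory applies. For each Denjoy--Carleman class of moderate growth we then find the exact range of admissible moduli. In particular, such a class supports integration and differential equations along all continuous paths if and only if it is quasianalytic.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec.1}

Lyons' theory of rough paths \cite{Lyons} gives a meaning to integrals and differential equations along a path of finite $p$-variation once $\lfloor p\rfloor$ levels of iterated integrals have been prescribed. Gubinelli \cite{Gub04,Gub10} identified the natural integrands, the controlled paths. Lyons and Victoir \cite{LV} showed that the required enhancement always exists, after an arbitrarily small increase of $p$.

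Rough paths on manifolds were introduced in \cite{CLL,CDL}. Driver and Semko \cite{DS} developed the controlled theory for weak-geometric rough paths with $p<3$, using a ``gauge'' made of a logarithm and a parallelism. Cass, Driver, Litterer and Ferrucci \cite{CDLF} treated integration and differential equations on manifolds for every finite $p$. Non-geometric versions are in \cite{ABCF} for $p<3$ and in \cite{Fer} for every finite $p$. See also \cite{Cont} for a calculus without enhancement along paths of finite $p$-th variation. In all of these works the roughness is measured by a finite exponent, so that an expansion of fixed order suffices.

Our aim is to prove the main theorems of \cite{DS} with no such exponent. The data must then be more than smooth, and we determine exactly how much more is needed.

\subsection{Summary of Results}\label{sub.1.1}

A \emph{modulus} is a continuous nondecreasing function $\sigma$ on $[0,\infty)$ which vanishes exactly at $0$. A \emph{weight} is a nondecreasing sequence $(\lambda_n)_{n\geq1}$ with $\lambda_1=1$ and $\lambda_{2n}\leq\Gamma\lambda_n$ for some $\Gamma\geq2$. The last inequality is the usual condition of moderate growth. Put $m_0=1$ and $m_n=\lambda_1\cdots\lambda_n$. The Denjoy--Carleman class $\C^\lambda$ consists of the smooth maps which on each compact set satisfy
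\[
\|D^nf\|\leq A^{n+1}\,n!\,m_n\qquad(n\geq0)
\]
for some $A$. The choice $\lambda\equiv1$ gives the analytic maps. By the Denjoy--Carleman theorem, $\C^\lambda$ is quasianalytic exactly when
\[
\Sigma(N):=\sum_{n>N}\frac{1}{n\lambda_n}
\]
is infinite. Our results involve the two conditions
\begin{align}
\sigma(e^{-N})&=o(1/\lambda_N),\label{equ.1.1}\\
\sigma(e^{-N})&=o(\Sigma(N)),\label{equ.1.2}
\end{align}
as $N\to\infty$. The first holds for every modulus in the analytic case. The second holds, by convention, for every modulus in the quasianalytic case.

\medskip
\noindent\textbf{The calculus.} Let $\X$ be a weak-geometric rough path of infinite order with modulus $\sigma$ (Definition \ref{def.2.2}). Let the manifold and the data on it be of class $\C^\lambda$, and assume (\ref{equ.1.1}). Theorem \ref{the.2.9} shows that charts, gauges and functions define the same controlled paths. Theorem \ref{the.3.5} constructs the integral of a controlled one-form, gives its expansion in an arbitrary gauge, and shows that it does not depend on the gauge. Theorem \ref{the.4.3} solves rough differential equations uniquely up to explosion. The proofs also cover finite $p$ with smooth data, so that Theorems 2.44, 3.21, 3.32, 4.3 and 5.5 of \cite{DS} are special cases.

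\medskip
\noindent\textbf{Existence of lifts.} Every path whose modulus satisfies (\ref{equ.1.1}) is the trace of such a rough path (Corollary \ref{cor.5.2}). Hence \emph{every continuous path in an analytic manifold is the trace of a controlled rough path.} This places no restriction on the underlying smooth manifold, which always has a compatible analytic structure \cite{Whitney}.

\medskip
\noindent\textbf{The exact range.} Condition (\ref{equ.1.1}) is necessary for the integration of all controlled one-forms (Theorem \ref{the.6.3}). If only one-forms and vector fields on the manifold are considered, the exact condition is the weaker (\ref{equ.1.2}) (Theorem \ref{the.6.1}). When it holds, each path with modulus $\sigma$ has a single sequence of Lipschitz approximations along which the local flows of \emph{all} $\C^\lambda$ equations converge. When it fails, no integral is continuous in time and obeys the fundamental theorem of calculus locally. The necessity statements are for dimension at least two and concave $\sigma$, and the first of them also assumes $\sigma(\delta)=O(\sigma(\delta^2))$. The table lists the admissible $\sigma(\delta)$ in some examples, with $L=\log(1/\delta)$.
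\[
\begin{array}{l|l|l}
\text{class of the data}&\text{controlled one-forms}&\text{one-forms and equations}\\ \hline
\text{Gevrey, }\lambda_n=n^{s-1},\ s>1&o(L^{1-s})&o(L^{1-s})\\
\lambda_n=(1+\log n)^{s},\ s>1&o((\log L)^{-s})&o((\log L)^{1-s})\\
\lambda_n=(1+\log n)^{s},\ 0<s\leq1&o((\log L)^{-s})&\text{every modulus}\\
\text{analytic}&\text{every modulus}&\text{every modulus}
\end{array}
\]
For merely smooth data nothing beyond H\"older moduli is possible (Theorem \ref{the.6.3}). We do not treat weights without moderate growth. As in \cite{LV}, our lifts and approximations involve choices.

Several of the tools are borrowed. Tree expansions for rough equations are due to Gubinelli \cite{Gub10}, and characters with exponential bounds on trees form the tame Butcher group of Bogfjellmo and Schmeding \cite{BS}. Our jets on manifolds are Weil's near points \cite{Weil}, and the remainder estimates are modeled on ultradifferentiable Whitney jets. The discrete estimate in Section \ref{sec.4} is Davie's \cite{Davie}. Sections \ref{sec.5} and \ref{sec.6} iterate the Doss--Sussmann substitution \cite{Doss,Sus} over infinitely many scales. Section \ref{sec.6} also uses Bang's inequality \cite{Bang,NSV}, Carleman's idea of recovering a quasianalytic function from its Taylor coefficients \cite{Carleman}, and the realization of Lie brackets by oscillating controls \cite{SL,FV}.

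\section{Definitions of Controlled Rough Paths}\label{sec.2}

\subsection{Euclidean Space Rough Paths}\label{sub.2.1}

Let $W=\R^k$, and let $V$ and $E$ denote Banach spaces. Let $H=\bigoplus_nH_n$ be the span of the words in the letters $1,\dots,k$, graded by length. We write the shuffle product by juxtaposition and the deconcatenation coproduct as $\Delta$. The operator $I_i$ appends the letter $i$, and $\mathsf e_i=I_i1$. Define a bilinear operation on $H$ by
\[
\textstyle\int P\,d1=0,\qquad\int P\,d(I_iQ)=I_i(PQ).
\]
The recursive definition of the shuffle product gives
\begin{equation}\label{equ.2.1}
\textstyle\int P\,d(QR)=\int PQ\,dR+\int PR\,dQ,\quad
\int P\,d(\int Q\,dR)=\int PQ\,dR,\quad
\int 1\,dQ=Q-Q_0.
\end{equation}

The dual $H^*$ is the algebra of formal tensor series over $W$. Let $G\subset H^*$ be the group of characters of $H$. For $g\in G$ the map $L_g=(g\otimes\id)\Delta$ is an algebra homomorphism of $H$. The degree zero part of $L_gP$ is $g(P)$, and
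\begin{equation}\label{equ.2.2}
\textstyle g'(L_gP)=(gg')(P),\qquad
L_g\int P\,dQ=g(\int P\,dQ)+\int L_gP\,d(L_gQ).
\end{equation}
The second identity follows from $\Delta I_iP=I_iP\otimes1+(\id\otimes I_i)\Delta P$.

A rooted tree with root labeled $i$ and branches $\tau_1,\dots,\tau_l$ is regarded as the element $I_i(\tau_1\cdots\tau_l)$ of $H$. A forest $f$ is the product of its trees, and $|f|$ is its number of vertices. Every nonempty word is a tree, and a forest with $n$ vertices is a sum of at most $n!$ words. By induction,
\begin{equation}\label{equ.2.3}
\Delta f=\sum_S f_S\otimes f_{S^c},
\end{equation}
where $S$ runs over the sets of vertices which are closed under passing to children. For $P=\sum_nP_n\in H\otimes V$ put
\[
\|P_n\|=\inf\Big\{\sum_f|v_f|:P_n=\sum_{|f|=n}f\otimes v_f\Big\},\qquad
\|P\|_r=\sum_nr^n\|P_n\|.
\]
Fix an \emph{order} $\kappa\in\{1,2,\dots,\infty\}$. For $g\in G$ let $\|g\|=\sup|g(\tau)|^{1/|\tau|}$, the supremum being over trees with $|\tau|\leq\kappa$.

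\begin{lemma}\label{lem.2.1}
We have $\|PQ\|_r\leq\|P\|_r\|Q\|_r$ and $\|\int P\,dQ\|_r\leq(\deg Q)\|P\|_r\|Q\|_r$. If $\deg P\leq\kappa$, then $|g(P)|\leq\|L_gP\|_r\leq\|P\|_{r+\|g\|}$. Moreover $\|gg'\|\leq\|g\|+\|g'\|$.
\end{lemma}

\begin{proof}
It suffices to consider forests. A product of forests is a forest, and by (\ref{equ.2.1}) the integral $\int f\,df'$ is a sum of at most $|f'|$ trees. The remaining assertions follow from (\ref{equ.2.3}) and the binomial theorem.
\end{proof}

A \emph{control} is a continuous superadditive function $\omega(s,t)\geq0$, defined for $0\leq s\leq t\leq T$, which vanishes on the diagonal.

\begin{definition}\label{def.2.2}
A \textbf{weak-geometric rough path} of order $\kappa$, with modulus $\sigma$ and control $\omega$, is a family $\X_{s,t}\in G$ such that
\[
\X_{s,t}\X_{t,u}=\X_{s,u}\quad\text{and}\quad
\|\X_{s,t}\|\leq\rho(s,t):=\sigma(\omega(s,t)).
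\]
Its \textbf{trace} is a path $x$ in $W$ with $x^i_{s,t}:=x^i_t-x^i_s=\X_{s,t}(\mathsf e_i)$. We abbreviate $L_{\X_{s,t}}$ to $L_{s,t}$.
\end{definition}

\begin{notation}\label{not.2.3}
Until the end of Section \ref{sec.4} we work in either of two settings.
\begin{itemize}
\item[(F)] $\C=C^\infty$, $\lambda\equiv1$, $\sigma(\delta)=\delta^{1/p}$, and $p-1<\kappa<\infty$.
\item[(I)] $\C=\C^\lambda$, $\kappa=\infty$, and $\sigma$ is any modulus satisfying (\ref{equ.1.1}).
\end{itemize}
\end{notation}

After Lyons' extension and multiplication of $\omega$ by a constant, every weak-geometric $p$-rough path falls under (F). The setting of \cite{DS} is (F) with $\kappa=2$. The new case is (I).

In both settings $\C$ is closed under differentiation and composition, and the inverse function theorem holds in $\C$ \cite{Komatsu}. We freely use the following inequalities, proved in Lemma \ref{lem.7.1}:
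\begin{equation}\label{equ.2.4}
m_im_j\leq m_{i+j}\leq\Gamma^{i+j}m_im_j,\qquad
m_im_j\leq m_{i+j-1}\quad(i,j\geq1).
\end{equation}

\subsection{Approximate Identities}\label{sub.2.2}

In setting (I) all truncations of an expansion have to be estimated at once. We record them with a formal variable $\zeta$. A \emph{series} is an expression $a=\sum_na_n\zeta^n$ in which $a_n\in H\otimes V$ has degree at most $n$. Its partial sums are
\[
[a]_N=a_0+\dots+a_N.
\]
These are the coefficients of $a/(1-\zeta)$. A vector in $V$ is regarded as a constant series.

\begin{definition}\label{def.2.4}
Let $\ell\in\{\kappa,\kappa+1\}$. Consider a family of series, each attached to a scale $r>0$. The family is \textbf{$\ell$-tame} if, with one constant $A$ for the whole family,
\[
\|a_n\|_r\leq A^{n+1}m_nr^n\qquad(0\leq n<\ell).
\]
We write $a\approx_\ell b$ if $(a-b)/(r(1-\zeta))$ is $\ell$-tame, that is, if
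\[
\|[a-b]_N\|_r\leq A^{N+1}m_Nr^{N+1}\qquad(0\leq N<\ell).
\]
For expressions depending on times, of which $s$ is the first and $t$ the last, the family is indexed by all such times with $t-s\leq\delta$, for some $\delta>0$, and by all $r>\rho(s,t)$.
\end{definition}

If $a$ takes values in $\R^d$ and $f$ is smooth near $a_0$, define
\[
f(a)=\sum_{l\geq0}\frac1{l!}D^lf(a_0)(a-a_0)^{\otimes l}.
\]
This substitution respects products and compositions of functions. It commutes with $L_g$ and with $g\in G$, both applied coefficientwise.

\begin{lemma}\label{lem.2.5}
Fix $\ell\in\{\kappa,\kappa+1\}$ and omit it from the notation.
\begin{enumerate}
\item Sums, products under a bounded bilinear map, and integrals $\int a\,db$ of tame families are tame. On tame families these operations respect $\approx$.
\item If $\|g\|\leq r$, then $L_g$ and $g$ preserve tameness and $\approx$.
\item Let $a,b$ be tame with values in $\R^d$, and let $f$ satisfy uniform bounds of class $\C$ on the segments $[a_0,b_0]$. Then $f(a)$ is tame, and $f(a)-f(b)=K(a-b)$ with $K$ a tame operator valued series. In particular $a\approx b$ implies $f(a)\approx f(b)$. The map $f$ may vary within the family.
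\item If $w=c+\zeta\sum_iI_i(K_iw)$, where $c$ and the $K_i$ are tame, then $w$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
The tameness in item 1 follows from Lemma \ref{lem.2.1} and $m_im_j\leq m_{i+j}$. The assertion about $\approx$ follows because the operations are linear over $\R[[\zeta]]$ in each argument. Item 2 follows from $\|P\|_{2r}\leq2^{\deg P}\|P\|_r$.

For $n\geq1$ the $n$-th coefficient of $f(a)$ is a sum over the $2^{n-1}$ compositions $n=n_1+\dots+n_l$. Each term has norm at most $C^{n+1}m_lm_{n_1}\cdots m_{n_l}r^n$. By the last inequality in (\ref{equ.2.4}) this is at most $C^{n+1}m_nr^n$, so $f(a)$ is tame. The series $K$ is obtained by substituting $(a,b)$ into the function
\[
(v,v')\mapsto\int_0^1Df(v'+\vartheta(v-v'))\,d\vartheta,
\]
which satisfies bounds of the same kind as $f$.

In item 4, the numbers $\gamma_n=\|w_n\|_r/(m_nr^n)$ satisfy $\gamma_n\leq A^{n+1}+k\sum_{j<n}A^{n-j}\gamma_j$. Hence $\gamma_n\leq A^{n+1}(1+k)^n$.
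\end{proof}

A tame series with coefficients in $V$ can be replaced by a single vector, by stopping near its smallest term.

\begin{lemma}\label{lem.2.6}
Suppose $a_n\in V$ and $|a_n|\leq A^{n+1}m_n\rho^n$ for $n<\kappa+1$, where $\rho=\rho(s,t)$. Put $\nu=\kappa$ in setting (F), and $\nu=\sup\{n:2A\lambda_n\rho\leq1\}\in\{0,1,\dots,\infty\}$ in setting (I). Then $[a]_\nu\approx_{\kappa+1}a$.
\end{lemma}

\begin{proof}
Case (F) is immediate. In case (I), the numbers $\gamma_n=m_n(2A\rho)^n$ are nonincreasing up to $n=\nu$ and increasing afterwards, and $|a_n|\leq A2^{-n}\gamma_n$. Every index $n$ which occurs in $[a]_\nu-[a]_N$ has $n\geq1$ and $\gamma_n\leq\gamma_{N+1}$. Thus the difference has norm at most $A\gamma_{N+1}$, and (\ref{equ.2.4}) finishes the proof.
\end{proof}

For vectors $v_{s,t}\in V$, the relation $v_{s,t}\approx_{\kappa+1}0$ says that, for some $A$,
\[
|v_{s,t}|\leq\varepsilon_A(s,t):=\inf_{N<\kappa+1}m_N\big(A\rho(s,t)\big)^{N+1}.
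\]
Condition (\ref{equ.1.1}) enters Sections \ref{sec.2}--\ref{sec.4} only through the next lemma.

\begin{lemma}\label{lem.2.7}
There is $\theta>1$ with the following property. Given $A$, every sufficiently short interval $[s,t]$ has a constant $K$ such that
\[
\varepsilon_A(u,v)\leq K\omega(u,v)^\theta\ \text{ for }[u,v]\subseteq[s,t],\qquad
K\omega(s,t)^\theta\leq\varepsilon_{\Gamma A}(s,t).
\]
In particular, a path with $z_{s,t}\approx_{\kappa+1}0$ is constant.
\end{lemma}

\begin{proof}
In case (F) take $\theta=(\kappa+1)/p$ and $K=A^{\kappa+1}$. In case (I) let $h(r)=\inf_Nm_Nr^N$. Since $m_{2N}\leq\Gamma^{2N}m_N^2$, we have $h(r)\leq h(\Gamma r)^2$. If $e^{-N-1}<\delta\leq e^{-N}$ and $N$ is large, then (\ref{equ.1.1}) gives
\[
h(\Gamma A\sigma(\delta))\leq\big(\Gamma A\lambda_N\sigma(e^{-N})\big)^N\leq e^{-4N}\leq\delta^2.
\]
Therefore $\varepsilon_A(u,v)\leq\varepsilon_{\Gamma A}(u,v)\,\omega(u,v)^2$ on short intervals. Take $\theta=2$ and $K=\varepsilon_{\Gamma A}(s,t)$, on intervals so short that also $\omega(s,t)\leq1$.
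\end{proof}

\subsection{Manifold-Valued Controlled Rough Paths}\label{sub.2.3}

A $V$-valued \emph{jet} is a formal sum $P=\sum_{n\geq0}P_n$ with $P_n\in H_n\otimes V$. It determines the series $P^\zeta=\sum_nP_n\zeta^n$, through which products, integrals and functions of jets are defined. We write paths of jets in bold type, and their degree zero parts, or traces, in ordinary type.

\begin{definition}\label{def.2.8}
A path $\y$ of $V$-valued jets is \textbf{controlled by $\X$} if $\y_s^\zeta$ is $\kappa$-tame and
\begin{equation}\label{equ.2.5}
L_{s,t}\y_s^\zeta\approx_\kappa\y_t^\zeta.
\end{equation}
Paths which agree in all degrees less than $\kappa$ are identified.
\end{definition}

For $\kappa=2$, write $\y_s=y_s+y_s^\dag\mathsf e$. The definition then reduces to Gubinelli's conditions $y_{s,t}-y_s^\dag x_{s,t}=O(\omega^{2/p})$ and $y^\dag_{s,t}=O(\omega^{1/p})$. At the other extreme, in the analytic case, it says that $\y_t=L_{s,t}\y_s$ exactly on short intervals. A controlled path is then the analytic continuation of its initial jet along $\X$.

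The definition is local in time, and $\x_s=x_s+\mathsf e$ is always controlled. By Lemma \ref{lem.2.5}, controlled paths are stable under products and under maps of class $\C$ defined on open subsets of $\R^d$. The degree zero part of (\ref{equ.2.5}) is
\begin{equation}\label{equ.2.6}
\X_{s,t}\y_s^\zeta\approx_\kappa y_t.
\end{equation}

Now let $M^d$ be a manifold of class $\C$. Charts, maps, vector fields and forms on $M$ are understood to be of class $\C$. A \emph{jet $\y$ at $o\in M$} assigns to each chart $\phi$ near $o$ an $\R^d$-valued jet $\phi(\y)$ with degree zero part $\phi(o)$, subject to
\[
\tilde\phi(\y)=(\tilde\phi\circ\phi^{-1})(\phi(\y)).
\]
Then $f(\y)$ makes sense for every map $f$ defined near $o$.

We recall the gauges of \cite{DS}. A \emph{logarithm} is a map $\psi(o,v)=\psi_o(v)\in T_oM$, defined near the diagonal of $M\times M$, with $\psi_o(o)=0$ and $(\psi_o)_{*o}=\id$. A \emph{parallelism} is a family of linear maps $U(v,o):T_oM\to T_vM$, defined near the diagonal, with $U(o,o)=\id$. A \emph{gauge} is a pair $(\psi,U)$. Tangent vectors are measured in any Riemannian metric.

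\begin{theorem}\label{the.2.9}
Let $\y$ be a path of jets in $M$ with continuous trace $y$. Let $\psi$ be a logarithm, and put $\eta_s=\psi(y_s,\y_s)$. The following are equivalent.
\begin{enumerate}
\item For each chart $\phi$, the path $\phi(\y)$ is controlled on every compact interval on which it is defined.
\item The same holds for $f(\y)$, for each locally defined real function $f$.
\item The family $\eta_s^\zeta$ is $\kappa$-tame, and $L_{s,t}\eta_s^\zeta\approx_\kappa\psi(y_s,\y_t)^\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 1 and 2 are equivalent by stability under maps. To compare items 1 and 3 we may localize in time and identify a chart domain with an open subset of $\R^d$. Apply the inverse function theorem to $(o,v)\mapsto(o,\psi_o(v))$. It shows that the maps $\psi_{y_s}$ and their inverses satisfy uniform bounds of class $\C$ on balls of fixed radii about $y_s$ and $0$ respectively.

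If item 1 holds, apply Lemma \ref{lem.2.5}(3) with $f=\psi_{y_s}$ to obtain item 3. If item 3 holds, then $\y_s^\zeta=\psi_{y_s}^{-1}(\eta_s^\zeta)$ is tame. Hence so is $\psi(y_s,\y_t)^\zeta$, and applying $\psi_{y_s}^{-1}$ to the relation in item 3 gives (\ref{equ.2.5}).
\end{proof}

We denote the set of these paths by $CRP_\X(M)$.

\section{Integration of Controlled One-Forms}\label{sec.3}

\subsection{The Flat Case}\label{sub.3.1}

Let $\y$ and $\ba$ be controlled paths in $E$ and $L(E,V)$ respectively. Define
\begin{equation}\label{equ.3.1}
\tilde z_{s,t}=\zeta\,\alpha_sy_{s,t}+\X_{s,t}\Big(\int(\ba_s-\alpha_s)\,d\y_s\Big)^\zeta.
\end{equation}
The coefficient of $\zeta^n$ involves only components of $\ba$ and $\y$ of degree less than $n$. Hence $\tilde z$ is $(\kappa+1)$-tame.

\begin{proposition}\label{pro.3.1}
There is a unique path $z$ in $V$ with $z_0=0$ and
\begin{equation}\label{equ.3.2}
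z_{s,t}\approx_{\kappa+1}\tilde z_{s,t}.
\end{equation}
The path $\z_s=z_s+\int\ba_s\,d\y_s$ is controlled. We denote it by $\int\langle\ba,d\y\rangle$.
\end{proposition}

\begin{proof}
Let $s\leq t\leq u$ and $r>\rho(s,u)$. Put
\[
a=L_{s,t}\ba_s^\zeta,\quad a'=\ba_t^\zeta,\quad b=L_{s,t}\y_s^\zeta,\quad b'=\y_t^\zeta.
\]
By (\ref{equ.2.2}),
\[
\tilde z_{s,u}-\tilde z_{s,t}-\tilde z_{t,u}
=\X_{t,u}\Big(\int(a-\alpha_s)\,d(b-b')+\int(a-a'+\alpha_{s,t})\,db'\Big)-\zeta\,\alpha_{s,t}y_{t,u}.
\]
Both integrands have vanishing coefficient of $\zeta^0$. So the partial sum of order $0$ vanishes, and that of order $N\geq1$ equals
\[
\sum_{i=1}^{N-1}\X_{t,u}\Big(\int a_i\,d[b-b']_{N-i}+\int[a-a']_i\,db'_{N-i}\Big)
+\alpha_{s,t}\big(\X_{t,u}[b']_{N-1}-y_u\big).
\]
If $N<\kappa+1$, every index here is less than $\kappa$. By Lemma \ref{lem.2.1} and (\ref{equ.2.4})--(\ref{equ.2.6}), the expression has norm at most $C^{N+1}m_Nr^{N+1}$. Thus $\tilde z_{s,u}\approx_{\kappa+1}\tilde z_{s,t}+\tilde z_{t,u}$.

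Lemma \ref{lem.2.6} provides vectors $\Xi_{s,t}\approx_{\kappa+1}\tilde z_{s,t}$. For some $A$, on any short interval, and with $K$ as in Lemma \ref{lem.2.7},
\[
|\Xi_{s,u}-\Xi_{s,t}-\Xi_{t,u}|\leq\varepsilon_A(s,u)\leq K\omega(s,u)^\theta.
\]
By the sewing lemma \cite[Theorem 3.3.1]{Lyons}, the Riemann sums of $\Xi$ converge to the increments of a path $z$, and $|z_{s,t}-\Xi_{s,t}|\leq C_\theta K\omega(s,t)^\theta$. We may use the constant $K$ belonging to $[s,t]$ itself. This gives $|z_{s,t}-\Xi_{s,t}|\leq C_\theta\varepsilon_{\Gamma A}(s,t)$ and hence (\ref{equ.3.2}). Uniqueness is part of Lemma \ref{lem.2.7}.

By (\ref{equ.3.2}) and (\ref{equ.2.6}), $\X_{s,t}(\int\ba_s\,d\y_s)^\zeta\approx_\kappa z_{s,t}$. Now (\ref{equ.2.2}) and Lemma \ref{lem.2.5} show that $\z_s^\zeta$ is $\kappa$-tame and
\[
L_{s,t}\z_s^\zeta\approx_\kappa z_t+\int a\,db\approx_\kappa z_t+\int a'\,db'=\z_t^\zeta.\qedhere
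\]
\end{proof}

All of the invariance properties of the integral come from the following lemma.

\begin{lemma}\label{lem.3.2}
Let $E=\R^d$, and let the maps $f_s$ satisfy uniform bounds of class $\C$ on balls of a fixed radius about $y_s$. Suppose $\ba_s=\bb_sDf_s(\y_s)$, where the degree zero parts $\beta_s$ are bounded. Then $\int\ba_s\,d\y_s=\int\bb_s\,d(f_s(\y_s))$, and
\begin{equation}\label{equ.3.3}
\tilde z_{s,t}\approx_{\kappa+1}\zeta\,\beta_s\big(f_s(y_t)-f_s(y_s)\big)
+\X_{s,t}\Big(\int(\bb_s-\beta_s)\,d(f_s(\y_s))\Big)^\zeta.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the chain rule, which follows from the product rule in (\ref{equ.2.1}). Put $c=\X_{s,t}\y_s^\zeta$ and
\[
q(v)=f_s(v)-f_s(y_s)-Df_s(y_s)(v-y_s).
\]
By the first identity, the right side of (\ref{equ.3.3}) minus the left side is $\beta_s(\zeta q(y_t)-q(c))$. Its partial sum of order $0$ vanishes, and that of order $N\geq1$ is $\beta_s[q(y_t)-q(c)]_N$. For $N<\kappa$ the required bound follows from (\ref{equ.2.6}) and Lemma \ref{lem.2.5}(3).

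It remains to treat $N=\kappa<\infty$. We have $y_t-[c]_{\kappa-1}=O(r^\kappa)$, and $Dq=O(r)$ on the segment between these two points. Since $Dq(y_s)=0$, the sum $[q(c)]_\kappa$ does not involve $c_\kappa$. Taylor's theorem therefore gives
\[
q(y_t)=q([c]_{\kappa-1})+O(r^{\kappa+1})=[q(c)]_\kappa+O(r^{\kappa+1}).\qedhere
\]
\end{proof}

\subsection{Controlled One-Forms and the Gauge Formula}\label{sub.3.2}

Fix $\y\in CRP_\X(M)$.

\begin{definition}\label{def.3.3}
A $V$-valued \textbf{one-form $\ba$ along $\y$} assigns to each $s$ and each chart $\phi$ near $y_s$ an $L(\R^d,V)$-valued jet $\ba_s^\phi$, subject to
\[
\ba_s^\phi=\ba_s^{\tilde\phi}\,D(\tilde\phi\circ\phi^{-1})(\phi(\y_s)).
\]
It is \textbf{controlled} if every $\ba^\phi$ is controlled on compact intervals in its domain.
\end{definition}

For example, a one-form $\alpha$ on $M$ gives the controlled one-form $\alpha(\y)$. Given a parallelism $U$, the $L(T_{y_s}M,V)$-valued jet
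\[
\ba_s^U:=\ba_s\,U(\y_s,y_s)
\]
is independent of charts and determines $\ba_s$. Under a change of parallelism,
\begin{equation}\label{equ.3.4}
\ba_s^{\tilde U}=\ba_s^U\,U(\y_s,y_s)^{-1}\tilde U(\y_s,y_s).
\end{equation}

\begin{proposition}\label{pro.3.4}
The one-form $\ba$ is controlled if and only if $(\ba_s^U)^\zeta$ is $\kappa$-tame and
\[
L_{s,t}(\ba_s^U)^\zeta\approx_\kappa\big(\ba_t\,U(\y_t,y_s)\big)^\zeta.
\]
\end{proposition}

\begin{proof}
Work in a chart. By Lemma \ref{lem.2.5}(3), the series $U(\y_s,y_s)^\zeta$ and $U(\y_t,y_s)^\zeta$ are tame, and $L_{s,t}U(\y_s,y_s)^\zeta\approx_\kappa U(\y_t,y_s)^\zeta$. The same holds for $U^{-1}$. Multiplying by these series and using Lemma \ref{lem.2.5}(1) gives the two implications.
\end{proof}

For a gauge $(\psi,U)$, define a function $\Theta_o$ near $0\in T_oM$, with values in $\operatorname{End}(T_oM)$, by
\[
\Theta_o(\psi_o(v))=U(v,o)^{-1}\big((\psi_o)_{*v}\big)^{-1}.
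\]
Its derivative at $0$ is the compatibility tensor $S_o$ of the gauge \cite[Corollary 2.29 and Theorem 3.15]{DS}. Its higher derivatives supply the higher order corrections.

\begin{theorem}\label{the.3.5}
Let $\y\in CRP_\X(M)$, let $\ba$ be a controlled one-form along $\y$, and let $(\psi,U)$ be a gauge. Put $\eta_s=\psi(y_s,\y_s)$. There is a unique controlled path $\z$ in $V$ such that $z_0=0$,
\[
\z_s=z_s+\int\ba_s^U\Theta_{y_s}(\eta_s)\,d\eta_s,
\]
and
\begin{equation}\label{equ.3.5}
z_{s,t}\approx_{\kappa+1}\zeta\,\alpha_s\psi(y_s,y_t)
+\X_{s,t}\Big(\int\big(\ba_s^U\Theta_{y_s}(\eta_s)-\alpha_s\big)\,d\eta_s\Big)^\zeta.
\end{equation}
This path, denoted by $\int\langle\ba,d\y\rangle$, is independent of the gauge. In each chart $\phi$ it equals $\int\langle\ba^\phi,d\phi(\y)\rangle$ up to a constant.
\end{theorem}

\begin{proof}
On an interval where $y$ stays in a chart, form the flat integral of Proposition \ref{pro.3.1}. Apply Lemma \ref{lem.3.2} with $f_s=\psi_{y_s}$ and
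\[
\bb_s=\ba_s\,Df_s(\y_s)^{-1}=\ba_s^U\Theta_{y_s}(\eta_s).
\]
It shows that the flat integral has the stated jets and satisfies (\ref{equ.3.5}). These conditions do not refer to the chart, and by Lemma \ref{lem.2.7} they determine $\z$ up to a constant. The local integrals therefore patch together. They were constructed without a gauge, so the result is independent of it.
\end{proof}

The proof uses the gauge only locally. Since each chart supplies a local gauge, the integral is defined on every manifold of class $\C$.

\begin{example}\label{exa.3.6}
Let $\kappa=2$, and let $\alpha_s^\dag$ be the degree one part of $\ba_s^U$. Proposition \ref{pro.3.4} reduces to the definition of a $U$-controlled one-form in \cite{DS}, and (\ref{equ.3.4}) is the map of \cite[Theorem 3.32]{DS}. Relation (\ref{equ.3.5}) becomes
\[
z_{s,t}=\alpha_s\big(\psi(y_s,y_t)+S_{y_s}(y_s^{\dag\otimes2}\mathbb X_{s,t})\big)
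+\alpha_s^\dag(\id\otimes y_s^\dag)\mathbb X_{s,t}+O(\omega(s,t)^{3/p}),
\]
where $\mathbb X$ is the second level of $\X$. This is \cite[Theorem 3.21]{DS}.
\end{example}

\begin{corollary}\label{cor.3.7}
Let $\y\in CRP_\X(M)$.
\begin{enumerate}
\item For $f:M\to V$ we have $\int\langle df(\y),d\y\rangle=f(\y)-f(y_0)$.
\item For $f:M\to\tilde M$ we have $f(\y)\in CRP_\X(\tilde M)$. If $\bb$ is a controlled one-form along $f(\y)$, then $\int\langle f^*\bb,d\y\rangle=\int\langle\bb,d(f(\y))\rangle$.
\item If $\z=\int\langle\ba,d\y\rangle$ and $\bb$ is a controlled path in $L(V,E)$, then $\int\langle\bb,d\z\rangle=\int\langle\bb\ba,d\y\rangle$.
\end{enumerate}
\end{corollary}

\begin{proof}
Work in charts. Items 1 and 2 follow from Lemmas \ref{lem.2.5} and \ref{lem.3.2} with $f_s=f$, taking $\bb=\id$ for item 1. In item 3 the components of positive degree agree by (\ref{equ.2.1}). The two expansions (\ref{equ.3.1}) differ by $\beta_s(\zeta z_{s,t}-\tilde z_{s,t})\approx_{\kappa+1}0$, so the traces agree as well.
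\end{proof}

\section{Rough Differential Equations}\label{sec.4}

Let $F_1,\dots,F_k$ be vector fields on $M$.

\begin{definition}\label{def.4.1}
A path $\y\in CRP_\X(M)$ \textbf{solves} $d\y=F_{d\X}(y)$ if, for every locally defined function $f$, the paths $f(\y)$ and $\sum_i\int\langle(F_if)(\y),d\x^i\rangle$ differ by a constant on each compact interval on which they are defined.
\end{definition}

By items 1 and 3 of Corollary \ref{cor.3.7}, it is enough to test the coordinates of a family of charts covering the path. In a chart, let $Y(v)$ be the jet determined degree by degree by
\begin{equation}\label{equ.4.1}
Y(v)=v+\sum_iI_i\big(F_i(Y(v))\big).
\end{equation}
By the chain rule, the coefficient of the word $w_1\cdots w_n$ in $Y(v)$ is $(F_{w_1}\cdots F_{w_n}\id)(v)$.

\begin{lemma}\label{lem.4.2}
Let $v,v'$ range over a compact convex set in the chart.
\begin{enumerate}
\item The families $Y(v)^\zeta$ and $DY(v)^\zeta$ are $(\kappa+1)$-tame.
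\item If $\|g\|\leq r$ and $g\,Y(v)^\zeta\approx_{\kappa+1}v'$, then $L_gY(v)^\zeta\approx_{\kappa+1}Y(v')^\zeta$.
\item A path $\y$ in the chart, with continuous trace, is a solution if and only if $\y_s=Y(y_s)$ and
\begin{equation}\label{equ.4.2}
y_t\approx_{\kappa+1}\X_{s,t}Y(y_s)^\zeta.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating (\ref{equ.4.1}) expresses $Y_n(v)$ as a sum over the labeled planar rooted trees with $n$ vertices. There are at most $(4k)^n$ of these. The coefficient of a tree is a composition of the tensors $D^lF_i(v)/l!$, one for each vertex, where $i$ is its label and $l$ its number of children. The numbers $l$ add up to $n-1$. So the coefficient and its derivative in $v$ are bounded by $C^nm_n$, which proves item 1.

For item 2 put $a=L_gY(v)^\zeta$ and $b=Y(v')^\zeta$. By (\ref{equ.2.2}), (\ref{equ.4.1}) and Lemma \ref{lem.2.5}(3),
\[
a-b=\big(g\,Y(v)^\zeta-v'\big)+\zeta\sum_iI_i\big(K_i(a-b)\big)
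\]
with tame $K_i$. Divide by $r(1-\zeta)$ and apply Lemma \ref{lem.2.5}(4).

For item 3, the jets of a solution satisfy (\ref{equ.4.1}) in degrees less than $\kappa$, so $\y_s=Y(y_s)$. For such a path, the expansion (\ref{equ.3.1}) of $\sum_i\int\langle F_i(\y),d\x^i\rangle$ is $\X_{s,t}Y(y_s)^\zeta-y_s$. This gives (\ref{equ.4.2}). Conversely, (\ref{equ.4.2}) and item 2 show that $Y(y_s)$ is controlled, and the same computation shows that it is a solution.
\end{proof}

\begin{theorem}\label{the.4.3}
For each $o\in M$, the equation $d\y=F_{d\X}(y)$ has a unique maximal solution with $y_0=o$. Either it is defined on $[0,T]$, or it is defined on $[0,\tau)$ for some $\tau\leq T$ and $y_t$ leaves every compact set as $t\uparrow\tau$.
\end{theorem}

\begin{proof}
Take a chart whose range contains the closed concentric balls $B_1\subset B_2\subset B_3$, where $B_i$ has radius $i$. All time intervals below are taken short, with a bound on their length which depends only on $\rho$, $\omega$ and the bounds for $F$ on $B_3$.

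\textbf{Step 1: an approximate flow.} For $v\in B_3$ put $\mathsf E_{s,t}(v)=[\X_{s,t}Y(v)^\zeta]_\nu$, with $\nu$ as in Lemma \ref{lem.2.6}. We use one sufficiently large constant for all $v$, so $\nu$ does not depend on $v$. Then
\[
\|\mathsf E_{s,t}-\id\|_{C^1(B_3)}\leq C\rho(s,t).
\]
For $v\in B_2$, use Lemma \ref{lem.4.2}(2) with $g=\X_{s,t}$ and $v'=\mathsf E_{s,t}(v)$, and then apply $\X_{t,u}$. We obtain $\X_{s,u}Y(v)^\zeta\approx_{\kappa+1}\X_{t,u}Y(v')^\zeta$. Hence, for some $A$,
\begin{equation}\label{equ.4.3}
|\mathsf E_{t,u}(\mathsf E_{s,t}(v))-\mathsf E_{s,u}(v)|\leq\varepsilon_A(s,u).
\end{equation}

\textbf{Step 2: the discrete scheme.} Given a partition $(t_i)$ of a short interval, let $v_{i+1}=\mathsf E_{t_i,t_{i+1}}(v_i)$ and $R_{ij}=|v_j-\mathsf E_{t_i,t_j}(v_i)|$. Suppose $v_i,\dots,v_{j-1}\in B_2$. Let $l$ be the largest index in $[i,j)$ with $\omega(t_i,t_l)\leq\omega(t_i,t_j)/2$. Then also $\omega(t_{l+1},t_j)\leq\omega(t_i,t_j)/2$. Two applications of (\ref{equ.4.3}) give
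\[
R_{ij}\leq R_{l+1,j}+\big(1+C\rho(t_i,t_j)\big)R_{il}+2K\omega(t_i,t_j)^\theta,
\]
with $K$ as in Lemma \ref{lem.2.7}. On short intervals $(2+C\rho)2^{-\theta}\leq\gamma$ for a fixed $\gamma<1$. Induction on $j-i$ yields $R_{ij}\leq2(1-\gamma)^{-1}K\omega(t_i,t_j)^\theta$. Using the constant $K$ belonging to $[t_i,t_j]$, we conclude that
\begin{equation}\label{equ.4.4}
R_{ij}\leq C\varepsilon_{\Gamma A}(t_i,t_j).
\end{equation}
In particular $|v_j-v_i|\leq C\rho(t_i,t_j)$. By induction on $j$, a scheme started in $B_1$ stays in $B_2$, and (\ref{equ.4.4}) holds for all $i\leq j$.

The same argument applies to the fields $(F_i(v),DF_i(v)w)$, with $B_n\times\{|w|\leq n\}$ in place of $B_n$. Their formal solution is $(Y(v),DY(v)w)$. If the constant in Step 1 is large enough for both systems, their scheme is the derivative of the original one. Thus the maps $v_i\mapsto v_j$ are $2$-Lipschitz on $B_1$.

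\textbf{Step 3: conclusion.} Run the scheme from a point of $B_1$ along the dyadic partitions of a short interval. A subsequence converges at all dyadic times. By (\ref{equ.4.4}) the limit $y$ satisfies (\ref{equ.4.2}) at those times, and so it is uniformly continuous. Each inequality contained in (\ref{equ.4.2}) is continuous in $(s,t)$ and therefore extends to all times. This proves local existence, for a time which is uniform over compact sets of starting points.

Let $y$ be any solution which stays in the interior of $B_1$ during a short interval, and start the scheme at its initial value. For fine partitions, the Lipschitz bound and a telescoping sum show that their final values differ by at most
\[
2\sum_i|y_{t_{i+1}}-\mathsf E_{t_i,t_{i+1}}(y_{t_i})|.
\]
By (\ref{equ.4.2}) and Lemma \ref{lem.2.7} this tends to zero with the mesh. Hence solutions are unique, and solutions on overlapping intervals which agree at the start of the overlap may be joined. If a solution on $[0,\tau)$ returns to a compact set at times arbitrarily close to $\tau$, the uniform existence time lets us extend it.
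\end{proof}

\section{Lifting a Continuous Path}\label{sec.5}

From now on $\kappa=\infty$ and $\omega(s,t)=t-s$. Call a modulus \emph{slow} if $\sigma(\delta)\leq C_0\sigma(\delta^2)$ for $0<\delta\leq1$.

\begin{theorem}\label{the.5.1}
Let $\sigma$ be slow, and let $x:[0,T]\to W$ satisfy $|x_{s,t}|\leq\sigma(t-s)$. Then $x$ is the trace of a weak-geometric rough path with $\|\X_{s,t}\|\leq C\sigma(t-s)$.
\end{theorem}

\begin{corollary}\label{cor.5.2}
If $x$ has a modulus satisfying (\ref{equ.1.1}), then it is the trace of a rough path in setting (I). Every continuous path in an analytic manifold $M$ is the trace of an element of $CRP_\X(M)$ for some $\X$.
\end{corollary}

\begin{proof}
Let $b=\log_2\Gamma$. For $u\geq1$ define
\[
\bar\sigma(e^{-u})=\sup_{v\geq1}\,\min(1,v/u)^{b+1}\sigma(e^{-v}),
\]
and let $\bar\sigma=\sigma$ on $[1/e,\infty)$. This is a slow modulus which dominates $\sigma$. The supremum may be restricted to $v\leq u$. By Lemma \ref{lem.7.1} and (\ref{equ.1.1}),
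\[
\lambda_N\bar\sigma(e^{-N})\leq4^b\sup_{1\leq v\leq N}\frac vN\,\lambda_{\lfloor v\rfloor}\,\sigma(e^{-\lfloor v\rfloor})\longrightarrow0.
\]
Now apply Theorem \ref{the.5.1} with $\bar\sigma$.

For the second assertion, embed $M$ analytically in some $W$ \cite{Grauert} and lift the path there, with $\lambda\equiv1$. If $\pi$ is the analytic retraction of a tubular neighborhood onto $M$, then $\pi(\x)$ is the required controlled path.
\end{proof}

For the proof of the theorem, put $|\xi|_r=\sup_f|\xi(f)|r^{-|f|}$ for $\xi\in H^*$, the supremum being over forests. By (\ref{equ.2.3}),
\begin{equation}\label{equ.5.1}
|\xi\eta|_{r+r'}\leq|\xi|_r|\eta|_{r'}.
\end{equation}
For $g\in G$ we have $|g|_r\leq1$ whenever $\|g\|\leq r$. For $h\in W$, the exponential $e^h$ is the signature of a line segment, and $\|e^h\|\leq|h|$.

\begin{lemma}\label{lem.5.3}
Let $\dot Z=Z\eta$ and $Z_0=1$, where the $\eta_t$ are Lie series with $|\eta_t|_r\leq B$. If $B(t-s)\leq1$, then $\|Z_s^{-1}Z_t\|\leq2r$.
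\end{lemma}

\begin{proof}
A Lie series vanishes on every forest which is not a tree. Let $\tau$ have $n$ vertices. By (\ref{equ.2.3}), a nonzero term of $(\eta_{t_1}\cdots\eta_{t_q})(\tau)$ corresponds to deleting $q-1$ edges of $\tau$ and ordering the $q$ pieces. Integrating over the simplex in the Picard series gives
\[
|(Z_s^{-1}Z_t)(\tau)|\leq\sum_{q=1}^n\binom{n-1}{q-1}\big(B(t-s)\big)^qr^n\leq(2r)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{the.5.1}]
We may assume $T\geq1$, $x_0=0$ and $\sigma(1/2)=1$. Choose an integer $i$ so large that $\Lambda=2C_0^i$ satisfies
\begin{equation}\label{equ.5.2}
2^i\geq4+2\log_2(5\Lambda).
\end{equation}
Put $r_j=\Lambda^{-j}$, and choose $u_j$ with $\sigma(2^{-u_j})=r_j$ and $u_0=1$. Slowness gives $u_{j+1}\geq2^iu_j$.

Let $x^j$ be the piecewise linear interpolation of $x$ along a uniform partition with mesh in $[2^{-u_j-1},2^{-u_j}]$. For $j\geq1$ the differences $h^j=x^j-x^{j-1}$ satisfy
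\[
|h^j|\leq2r_{j-1},\qquad|\dot h^j|\leq2^{u_j+2}r_{j-1}.
\]
Starting from $\xi^0=\dot x^0$, define Lie series depending on time by
\[
\tilde\xi^j=e^{-h^j}\xi^{j-1}e^{h^j}+e^{-h^j}\frac d{dt}e^{h^j}
=e^{-h^j}\xi^{j-1}e^{h^j}+\int_0^1e^{-\vartheta h^j}\dot h^je^{\vartheta h^j}\,d\vartheta,
\]
where $\xi^j$ is the part of $\tilde\xi^j$ of degree at most $2u_j$. Put $E^j=\xi^j-\tilde\xi^j$. We claim that
\begin{equation}\label{equ.5.3}
|\xi^j|_{r_j}\leq2^{u_{j+1}}\quad(j\geq0),\qquad
|E^j|_{10r_{j-1}}\leq2^{3-u_j}\quad(j\geq1).
\end{equation}
The first bound holds for $j=0$. If it holds for $j-1$, then (\ref{equ.5.1}) gives $|\tilde\xi^j|_{5r_{j-1}}\leq2^{u_j+3}$. The bound for $E^j$ follows because it has only degrees greater than $2u_j$. Also $|\xi^j|_{r_j}\leq(5\Lambda)^{2u_j}2^{u_j+3}\leq2^{u_{j+1}}$ by (\ref{equ.5.2}). This proves the claim.

Let $X^j$ be the $G$-valued solution of $\dot X^j=X^j\xi^j$ with $X_0^j=1$. Its first level is $x^j$. Fix $l\geq0$, and for $j>l$ write
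\[
X^j=Z^j\Psi^j,\qquad\Psi^j=e^{h^{l+1}}\cdots e^{h^j}.
\]
The definition of $\tilde\xi^j$ and induction on $j$ give $\dot Z^j=Z^j\eta^j$, where
\[
\eta^j=\xi^l+\sum_{l<n\leq j}\Psi^nE^n(\Psi^n)^{-1}.
\]
Both $\|\Psi^n\|$ and $\|(\Psi^n)^{-1}\|$ are at most $4r_l$. By (\ref{equ.5.1}) and (\ref{equ.5.3}), the sum converges in $|\cdot|_{18r_l}$, uniformly in time, and $|\eta^j|_{18r_l}\leq2^{u_{l+1}+1}$. The products $\Psi^j$ converge uniformly in each degree because $\sum_j\sup|h^j|<\infty$. Hence $X^j$ converges in each degree to a $G$-valued path $X$ with first level $x$.

Put $\X_{s,t}=X_s^{-1}X_t$. If $t-s\leq2^{-u_{l+2}}$, Lemmas \ref{lem.5.3} and \ref{lem.2.1} give
\[
\|\X_{s,t}\|\leq4r_l+36r_l+4r_l=44r_l.
\]
If also $t-s>2^{-u_{l+3}}$, the right side is at most $44\Lambda^3\sigma(t-s)$. As $l$ is arbitrary, this covers $0<t-s\leq2^{-u_2}$. A longer interval is cut into a bounded number of such pieces.
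\end{proof}

\section{The Exact Range of the Theory}\label{sec.6}

Let $\alpha$ be a one-form and $x$ a continuous path. A \emph{primitive of $\alpha$ along $x$} is a continuous function $z$ such that $z_{s,t}=f(x_t)-f(x_s)$ whenever $\alpha=df$ on a neighborhood of $x([s,t])$. Any local integral which is continuous in time and obeys the fundamental theorem of calculus provides one.

\begin{theorem}\label{the.6.1}
Let $k\geq2$, let $\lambda$ be a weight, and let $\sigma$ be a concave modulus. The following are equivalent.
\begin{enumerate}
\item $\sigma(e^{-N})=o\big(\sum_{n>N}1/(n\lambda_n)\big)$.
\item Every path $x:[0,T]\to W$ with modulus $O(\sigma)$ is a uniform limit of Lipschitz paths $x^j$ with the following property. For all $\C^\lambda$ vector fields $F_1,\dots,F_k$ on any $\C^\lambda$ manifold, and each compact set $K$ in it, there is $\delta>0$ such that the flows $\Phi^j_{s,t}(v)$ of $\dot y=\sum_iF_i(y)(\dot x^j)^i$ exist for large $j$ and converge, uniformly in $v\in K$ and $0\leq t-s\leq\delta$.
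\item Every $\C^\lambda$ one-form on $W$ has a primitive along every path with modulus $O(\sigma)$.
\end{enumerate}
\end{theorem}

Every continuous path has a concave modulus, and concave moduli can tend to zero arbitrarily slowly. So the theorem has the following consequence.

\begin{corollary}\label{cor.6.2}
Each of items 2 and 3 holds for all continuous paths if and only if $\C^\lambda$ is quasianalytic.
\end{corollary}

The hypotheses of Sections \ref{sec.2}--\ref{sec.4} are sharp as well.

\begin{theorem}\label{the.6.3}
Let $k\geq2$ and let $\sigma$ be a concave modulus.
\begin{enumerate}
\item If $\sigma(\delta)$ is not $O(\delta^{1/p})$ for any finite $p$, then some smooth one-form has no primitive along some path with modulus $O(\sigma)$.
\item If $\sigma$ is slow and (\ref{equ.1.1}) fails, then Proposition \ref{pro.3.1} fails for some rough path with modulus $O(\sigma)$ and some controlled one-form along $\x$. That is, either (\ref{equ.3.2}) has no solution on $[0,T]$, or it does not determine the increments of $z$ on some subinterval.
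\end{enumerate}
\end{theorem}

Throughout the proofs we write $\mu_n=n\lambda_n$.

\subsection{Proof of Sufficiency in Theorem \ref{the.6.1}}\label{sub.6.1}

The construction follows that of Theorem \ref{the.5.1}. Truncation of the exponential series is replaced by the summation formula of Lemma \ref{lem.7.2}.

\begin{proof}[Proof that item 1 implies item 2]
We may assume $T\geq1$.

\textbf{Step 1: the scales.} Fix a multiple $R$ of $4$ with $e^{R/4}\geq32e\Gamma^2$. Let $N_0$ be a positive multiple of $4$, with $\Sigma(N_0)\leq2$ if $\Sigma$ is finite. Given $N_j$, let $N_j'$ be the least integer such that
\[
\sum_{N_j<n\leq N_j'}\frac1{\mu_n}\geq s_j:=\min\big(1,\Sigma(N_j)/2\big).
\]
If $\Sigma$ is finite, put $N_{j+1}=RN_j'$. Otherwise take for $N_{j+1}$ a multiple of $RN_j'$ so large that $\sigma(e^{-N_{j+1}/4})\leq2^{-j}$. Then $\epsilon_j:=\sigma(e^{-N_{j-1}/4})$ satisfies
\begin{equation}\label{equ.6.1}
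\sum_j\epsilon_j<\infty,\qquad\epsilon_j=o(s_j).
\end{equation}
This is clear if $\Sigma$ is infinite. If it is finite, then $\Sigma(N_{j+1})\leq\Sigma(N_j)/2\leq\Sigma(N_j'-1)$ and $N_{j+1}\leq2R(N_j'-1)$. The inequality $\Sigma(2N)\geq\Sigma(N)/\Gamma$ of Lemma \ref{lem.7.1} shows that $\Sigma(N_{j-1}/4)\leq C\Sigma(N_j)$. Now (\ref{equ.6.1}) follows from item 1.

Let $\bar x^j$ be the piecewise linear interpolation of $x$ along a uniform partition with mesh in $[\frac12e^{-N_j/4},e^{-N_j/4}]$, and put $h^j=\bar x^j-\bar x^{j-1}$. In the $\ell^1$ norm of $W$,
\[
|h^j|_1\leq C_1\epsilon_j,\qquad|\dot h^j|_1\leq C_1e^{N_j/4}.
\]
Put $a_j=s_j/e$, $A_0=1$, and $A_j=\min\big(2A_{j-1},\,a_j/(4\Gamma C_1\epsilon_j)\big)$. By (\ref{equ.6.1}), $A_j\to\infty$.

\textbf{Step 2: Lie polynomials.} For a Lie polynomial $\xi$ put
\[
\langle\xi\rangle_A=\sum_nA^nn!\,m_n\sum_{|w|=n}|\xi(w)|,
\]
where $w$ runs over words. By (\ref{equ.2.4}), $(n+q)!\,m_{n+q}\leq(2\Gamma)^{n+q}n!\,m_n\,q!\,m_q$. Since $4\Gamma A_j|h^j|_1\leq a_j$, it follows that
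\begin{equation}\label{equ.6.2}
\langle\ad_{h^j}^n\xi\rangle_{A_j}\leq a_j^n\,n!\,m_n\,\langle\xi\rangle_{2\Gamma A_j}.
\end{equation}
Apply Lemma \ref{lem.7.2} with $(a,N,N')=(a_j,N_j,N_j')$. Let $c_{j,n}$ be the coefficients for the point mass at $1$, and $c'_{j,n}$ those for Lebesgue measure. Define $\xi^0=\frac d{dt}\bar x^0$ and
\[
\xi^j=\sum_{n<N_j'}(-\ad_{h^j})^n\big(c_{j,n}\xi^{j-1}+c'_{j,n}\dot h^j\big).
\]
This is a Lie polynomial of degree at most $2N_j'$ whose degree one part is $\frac d{dt}\bar x^j$. Let
\[
S_j=\sup_t\big(\langle\xi^{j-1}\rangle_{2\Gamma A_j}+\langle\dot h^j\rangle_{2\Gamma A_j}\big).
\]
By (\ref{equ.6.2}) and the bound on the coefficients, $\langle\xi^j\rangle_{A_j}\leq2e^{N_j'}S_j$. As $A_{j+1}\leq2A_j$, the degree bound and the choice of $R$ give
\[
S_{j+1}\leq2(4\Gamma)^{2N_j'}e^{N_j'}S_j+C2^je^{N_{j+1}/4}\leq e^{N_{j+1}/4}\big(S_j+C2^j\big).
\]
Since $N_{j+1}\geq4N_j$, we conclude that
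\begin{equation}\label{equ.6.3}
S_j=O(e^{N_j/2}).
\end{equation}

\textbf{Step 3: convergence of flows.} Let $F_1,\dots,F_k$ be $\C^\lambda$ vector fields in a chart whose range contains $B_5$, where $B_i$ is the closed ball of radius $i$ about $0$. Let $\xi\mapsto F_\xi$ be the induced homomorphism of Lie algebras. A forest with $n$ vertices is a sum of at most $n!$ words. So the bounds on $Y$ and $DY$ in Lemma \ref{lem.4.2}(1), which involve no rough path, give
\begin{equation}\label{equ.6.4}
\|F_\xi\|_{C^1(B_4)}\leq\langle\xi\rangle_{A_j}\quad\text{for all large }j.
\end{equation}
Write $\varphi^j_\vartheta$ for the time $\vartheta$ flow of $F_{h^j_t}$, with $t$ frozen. For large $j$ and $|\vartheta|\leq1$ it is defined near $B_4$, and it differs from the identity by $O(\epsilon_j)$ in $C^3$. Moreover,
\[
\partial_\vartheta^n(\varphi^j_\vartheta)_*F_\xi=(\varphi^j_\vartheta)_*F_{(-\ad_{h^j})^n\xi}.
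\]
By (\ref{equ.6.2}) and (\ref{equ.6.4}), this has $C^1(B_3)$ norm at most $Ca_j^nn!\,m_nS_j$ when $\xi$ is $\xi^{j-1}$ or $\dot h^j$. Apply Lemma \ref{lem.7.2} to the components of these fields and of their first spatial derivatives, as functions of $\vartheta$. With (\ref{equ.6.3}), this shows that
\[
E^j:=F_{\xi^j}-(\varphi^j_1)_*F_{\xi^{j-1}}-\int_0^1(\varphi^j_\vartheta)_*F_{\dot h^j}\,d\vartheta
\quad\text{satisfies}\quad\|E^j\|_{C^1(B_3)}\leq Ce^{-N_j/2}.
\]

Fix a large $l$, and put $\Psi^j_t=\varphi^j_1\circ\dots\circ\varphi^{l+1}_1$. By (\ref{equ.6.1}), these maps and their inverses are close to the identity and converge in $C^2(B_3)$, uniformly in $t$. By variation of constants, the integral in the definition of $E^j$ equals $(\partial_t\varphi^j_1)\circ(\varphi^j_1)^{-1}$. Induction on $j$ therefore shows that the substitution $y=\Psi^j_t(\bar y)$ turns $\dot y=F_{\xi^j}(y)$ into
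\[
\frac{d\bar y}{dt}=F_{\xi^l}(\bar y)+\sum_{l<n\leq j}\big((\Psi^n_t)^{-1}_*E^n\big)(\bar y).
\]
The right sides converge in $C^1(B_2)$, uniformly in $t$. Hence there is $\delta>0$ such that, for starting points in $B_1$ and $t-s\leq\delta$, the flows of $F_{\xi^j}$ remain in $B_3$ and converge uniformly.

\textbf{Step 4: passage to ordinary paths.} Fix $j$ and let $q=2N_j'$. The solution of $\dot X=X\xi^j$ in the free nilpotent group of step $q$ is a weak-geometric $q$-rough path with trace $\bar x^j$. We use two facts from \cite[Chapters 8 and 10]{FV}. First, such a rough path is a limit in $(q+\frac12)$-variation of lifts of Lipschitz paths. Second, along such a sequence the solution flows converge uniformly, and uniformly over bounded sets of vector fields in $C_b^{q+1}(\R^d)$. Since $X_s^{-1}X_t=1+\int_s^t\xi^j+O(|t-s|^2)$, the Euler expansion of the limiting rough equation shows that it is the ordinary equation $\dot y=F_{\xi^j}(y)$.

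For each $d$ fix a smooth function $\chi_d$ on $\R^d$ which equals $1$ on $B_4$ and is supported in the interior of $B_5$. Consider all systems $\chi_dF$ with $d\leq j$ and $\|D^nF\|\leq j^{n+1}n!\,m_n$ on $B_5$ for all $n$. By the facts just quoted, there is a Lipschitz path $x^j$ within $1/j$ of $\bar x^j$ such that, for all these systems, the flows driven by $x^j$ and by $\xi^j$ differ by at most $1/j$.

This choice does not depend on any particular $F$, and each $\C^\lambda$ system is included for all large $j$. By Step 3, the flows driven by $x^j$ from $B_1$ then remain in $B_4$, where the cutoff has no effect, and converge. Finitely many balls $B_1$ cover any compact set.
\end{proof}

\begin{proof}[Proof that item 2 implies item 3]
Apply item 2 to the fields $\partial_i+\alpha_i\partial_{k+1}$ on $W\times\R$. It shows that the integrals $\int_0^t\alpha(dx^j)$ converge uniformly. If $\alpha=df$ near $x([s,t])$, then their increments over $[s,t]$ equal $f(x^j_t)-f(x^j_s)$ for large $j$. So the limit is a primitive.
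\end{proof}

\subsection{Proofs of Necessity}\label{sub.6.2}

All three counterexamples use the same path in the plane. For $k>2$ the forms are pulled back by a linear projection.

Let $N_j\to\infty$ be distinct integers, and put $\delta_j=e^{-N_j}$ and $r_j=\sigma(\delta_j)$. Passing to a subsequence, assume $r_{j+1}\leq r_j/4$ and $3\sum_j\delta_j^{1/2}\leq T$. The squares
\[
Q_j=[r_j,2r_j]\times[0,r_j]
\]
are disjoint. During its $j$-th stage the path $x$ starts at $(r_j,0)$ and makes $\lceil\delta_j^{-1/2}\rceil$ positive circuits of $\partial Q_j$, each at constant speed and in time $\delta_j$. It then moves along the axis to $(r_{j+1},0)$ in time $\delta_j$. The stages end at a time $\tau\leq T$, after which $x=0$.

Within stage $j$, concavity gives
\[
|x_{s,t}|\leq Cr_j\min\big(1,(t-s)/\delta_j\big)\leq C\sigma(t-s).
\]
Increments over two adjacent stages are split in two. If $s$ lies in stage $j$ and $t$ lies beyond stage $j+1$, then $t-s\geq\delta_{j+1}$, while $|x|\leq3r_{j+1}$ after stage $j$. Hence $x$ has modulus $O(\sigma)$.

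Suppose now that
\begin{equation}\label{equ.6.5}
\alpha\text{ is closed near }x([0,\tau))\quad\text{and}\quad\oint_{\partial Q_j}\alpha=\delta_j^{1/2}\text{ for all }j.
\end{equation}
A primitive of $\alpha$ on $[0,\tau)$ then increases by at least $1$ during the circuits of each stage. So it has no continuous extension to time $\tau$.

\begin{proof}[Proof that item 3 implies item 1 in Theorem \ref{the.6.1}]
If item 1 fails, then $\Sigma$ is finite and we can choose $N_j$ with $r_j\geq c\Sigma(N_j)$. For fixed $j$ put $a_q=c'/\max(\mu_q,\mu_{N_j})$. By Lemma \ref{lem.7.1},
\[
\sum_{q\geq1}a_q=c'\big(1/\lambda_{N_j}+\Sigma(N_j)\big)\leq r_j/2
\]
for a small $c'>0$ independent of $j$. The infinite convolution of the uniform densities on the intervals $[0,a_q]$ is a smooth probability density supported in $[0,\sum_qa_q]$. Its $n$-th derivative is bounded by $2^n/(a_1\cdots a_{n+1})$ \cite[Theorem 1.3.5]{Hor}. Let $u_j$ be a translate of it supported in $[r_j/4,3r_j/4]$. By (\ref{equ.7.1}) and (\ref{equ.2.4}),
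\[
|u_j^{(n)}|\leq A^{n+1}n!\,m_n\,e^{N_j/8},
\]
with $A$ independent of $j$. Define
\begin{equation}\label{equ.6.6}
\alpha=\sum_j\delta_j^{1/2}\Big(\int_{-\infty}^{v_1-r_j}u_j\Big)\,u_j(v_2)\,dv_2.
\end{equation}
Since $\sum_j\delta_j^{1/2}e^{N_j/4}<\infty$, this form is of class $\C^\lambda$. The exterior derivative of the $j$-th term is supported in the interior of $Q_j$ and has integral $\delta_j^{1/2}$. So (\ref{equ.6.5}) holds, and item 3 fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the.6.3}]
For item 1 choose $N_j$ with $r_j\geq e^{-N_j/j}$. Use (\ref{equ.6.6}) with $u_j=r_j^{-1}u(\cdot/r_j)$, where $u$ is a fixed smooth probability density supported in $[1/4,3/4]$. The form is smooth because $\sum_j\delta_j^{1/2}r_j^{-n}<\infty$ for every $n$, and it satisfies (\ref{equ.6.5}).

For item 2 choose $N_j$ with $\lambda_{N_j}r_j\geq c$, and lift $x$ by Theorem \ref{the.5.1}. Let $\beta_j$ be the angle form about the center of $Q_j$, divided by $2\pi$. At distance at least $r_j/4$ from that center, $\|D^n\beta_j\|\leq n!\,(C/r_j)^{n+1}$. The path stays at distance at least $r_j/2$. We claim that
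\begin{equation}\label{equ.6.7}
\|\beta_j(\x_s)_n\|\leq(C/r_j)^{n+1},\qquad
\big\|[L_{s,t}\beta_j(\x_s)^\zeta-\beta_j(\x_t)^\zeta]_N\big\|_r\leq(C/r_j)^{N+2}r^{N+1}.
\end{equation}
The first bound is immediate. Since $L_{s,t}\x_s^\zeta=x_s+\zeta(x_{s,t}+\mathsf e)$, the second norm is at most
\[
\sum_{n\leq N}\frac{(kr)^n}{n!}\Big\|D^n\beta_j(x_t)-\sum_{l\leq N-n}\frac1{l!}D^{n+l}\beta_j(x_s)x_{s,t}^{\otimes l}\Big\|.
\]
If $|x_{s,t}|\leq r_j/4$, Taylor's theorem on the segment gives the claim. Otherwise $r_j\leq Cr$, and each term may be estimated separately.

By (\ref{equ.7.1}), $\lambda_{N_j}^n\leq A^nm_ne^{N_j/4}$. Therefore $\sum_j\delta_j^{1/2}r_j^{-n}\leq C^{n+1}m_n$. Together with (\ref{equ.6.7}) and (\ref{equ.2.4}), this shows that
\[
\ba_s=\sum_j\delta_j^{1/2}\beta_j(\x_s)
\]
is controlled on $[0,T]$. The form $\alpha=\sum_j\delta_j^{1/2}\beta_j$ is analytic away from the centers and the origin, and it satisfies (\ref{equ.6.5}).

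On short subintervals of $[0,\tau)$ we have $\ba=df(\x)$ with $f$ analytic. There $f(x_t)$ solves (\ref{equ.3.2}) by Lemma \ref{lem.3.2}, whose proof did not use (\ref{equ.1.1}). If (\ref{equ.3.2}) determined the increments on every subinterval, a solution on $[0,T]$ would be a primitive of $\alpha$ on $[0,\tau)$ which is continuous at $\tau$. This is impossible.
\end{proof}

\section{Appendix}\label{sec.7}

\subsection{Inequalities for Weights}

\begin{lemma}\label{lem.7.1}
Let $b=\log_2\Gamma$. The inequalities (\ref{equ.2.4}) hold, and
\[
\lambda_N\leq(2N/q)^b\lambda_q\quad(q\leq N),\qquad
\Sigma(2N)\geq\Sigma(N)/\Gamma,\qquad
1/\lambda_N\leq2\Gamma\,\Sigma(N).
\]
For each $\epsilon>0$ there is $A$ such that, for all $n$ and $N$,
\begin{equation}\label{equ.7.1}
\frac{\lambda_N^n}{m_n}\leq\prod_{q=1}^n\max\Big(1,\frac{\mu_N}{\mu_q}\Big)\leq A^ne^{\epsilon N}.
\end{equation}
\end{lemma}

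\begin{proof}
The first and last inequalities in (\ref{equ.2.4}) follow from the monotonicity of $\lambda$ and $\lambda_1=1$. From $\lambda_{2q-1}\lambda_{2q}\leq\Gamma^2\lambda_q^2$ we get $m_{2i}\leq\Gamma^{2i}m_i^2$. Logarithmic convexity gives $m_{i+j}^2\leq m_{2i}m_{2j}$, and the middle inequality follows.

The bound for $\lambda_N$ comes from iterating $\lambda_{2n}\leq\Gamma\lambda_n$. Since $\mu_{2n}\leq2\Gamma\mu_n$, we have
\[
\Sigma(2N)\geq\sum_{n>N}\frac2{\mu_{2n}}\geq\frac{\Sigma(N)}\Gamma,\qquad
\Sigma(N)\geq\frac N{\mu_{2N}}\geq\frac1{2\Gamma\lambda_N}.
\]
The first inequality in (\ref{equ.7.1}) holds factor by factor. For the second we may assume $n\leq N$. The product is then at most $((2N)^n/n!)^{b+1}$. Finally use $N^n/n!\leq\gamma^{-n}e^{\gamma N}$ with $\gamma=\epsilon/(b+1)$.
\end{proof}

\subsection{A Summation Formula}

We need the following inequality of Bang \cite{Bang}; see \cite[Corollary 2.3]{NSV}. Let $(M_n)$ be logarithmically convex with $M_0=1$, and let $|f^{(n)}|\leq M_n$ on $[0,1]$ for all $n$. Put $B_f=\max_n|f^{(n)}|/(e^nM_n)$. If $N<N'$ are positive integers with $\max B_f\geq e^{-N}$ and $\min B_f\leq e^{-N'}$, then
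\[
\sum_{N<n\leq N'}\frac{M_{n-1}}{M_n}<e.
\]

\begin{lemma}\label{lem.7.2}
Suppose $\sum_{N<n\leq N'}1/\mu_n\geq ea>0$, and let $\pi$ be a probability measure on $[0,1]$. Put $M_n=a^nn!\,m_n$ and $\|f\|_*=\sup_n\|f^{(n)}\|_\infty/M_n$. There are numbers $c_0=1,c_1,\dots,c_{N'-1}$ such that
\[
\sum_{n<N'}|c_n|M_n\leq2e^{N'}\quad\text{and}\quad
\Big|\int f\,d\pi-\sum_{n<N'}c_nf^{(n)}(0)\Big|\leq2e^{-N}\|f\|_*
\]
for all $f\in C^\infty([0,1])$.
\end{lemma}

\begin{proof}
If $\|f\|_*\leq1$ and $|f^{(n)}(0)|\leq e^{-N'}M_n$ for $n<N'$, then $B_f(0)\leq e^{-N'}$. Bang's inequality forces $\|f\|_\infty\leq e^{-N}$. By homogeneity,
\[
\Big|\int f\,d\pi\Big|\leq e^{-N}\max\Big(\|f\|_*,\ e^{N'}\max_{n<N'}\frac{|f^{(n)}(0)|}{M_n}\Big).
\]
Apply the Hahn--Banach theorem to the graph of $f\mapsto(f^{(n)}(0))_{n<N'}$ in $\{f:\|f\|_*<\infty\}\times\R^{N'}$. It gives
\[
\int f\,d\pi=R(f)+\sum_{n<N'}c_nf^{(n)}(0),
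\]
with $|R(f)|\leq e^{-N}\|f\|_*$ and $\sum_n|c_n|M_n\leq e^{N'-N}$. Taking $f=1$ shows that $|1-c_0|\leq e^{-N}$. Replacing $c_0$ by $1$ yields the stated bounds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABCF} J. Armstrong, D. Brigo, T. Cass and E. Ferrucci, \emph{Non-geometric rough paths on manifolds}, J. London Math. Soc. \textbf{106} (2022); arXiv:2007.06970.
\bibitem{Bang} T. Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953).
\bibitem{BS} G. Bogfjellmo and A. Schmeding, \emph{The tame Butcher group}, J. Lie Theory \textbf{26} (2016); arXiv:1509.03452.
\bibitem{Carleman} T. Carleman, \emph{Les fonctions quasi analytiques}, Gauthier-Villars, 1926.
\bibitem{CDL} T. Cass, B. K. Driver and C. Litterer, \emph{Constrained rough paths}, Proc. London Math. Soc. \textbf{111} (2015).
\bibitem{CDLF} T. Cass, B. K. Driver, C. Litterer and E. Ferrucci, \emph{A combinatorial approach to geometric rough paths and their controlled paths}, J. London Math. Soc. \textbf{106} (2022); arXiv:2112.08034.
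\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, \emph{Rough paths on manifolds}, arXiv:1102.0998.
\bibitem{Cont} R. Cont, \emph{Higher-order variation and pathwise It\^o calculus on manifolds}, arXiv:2608.12225.
\bibitem{Davie} A. M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2007).
\bibitem{Doss} H. Doss, \emph{Liens entre \'equations diff\'erentielles stochastiques et ordinaires}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13} (1977).
\bibitem{DS} B. K. Driver and J. S. Semko, \emph{Controlled rough paths on manifolds I}, Rev. Mat. Iberoam. \textbf{33} (2017). Numbering refers to arXiv:1504.03308.
\bibitem{Fer} E. Ferrucci, \emph{A transfer principle for branched rough paths}, arXiv:2205.00582.
\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.
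\bibitem{Grauert} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958).
\bibitem{Gub04} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004).
\bibitem{Gub10} M. Gubinelli, \emph{Ramification of rough paths}, J. Differential Equations \textbf{248} (2010).
\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.
\bibitem{Komatsu} H. Komatsu, \emph{The implicit function theorem for ultradifferentiable mappings}, Proc. Japan Acad. Ser. A \textbf{55} (1979).
\bibitem{Lyons} T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998).
\bibitem{LV} T. Lyons and N. Victoir, \emph{An extension theorem to rough paths}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007).
\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions?}, Math. Scand. \textbf{95} (2004); arXiv:math/0208233.
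\bibitem{Sus} H. J. Sussmann, \emph{On the gap between deterministic and stochastic ordinary differential equations}, Ann. Probab. \textbf{6} (1978).
\bibitem{SL} H. J. Sussmann and W. Liu, \emph{Limits of highly oscillatory controls and the approximation of general paths by admissible trajectories}, Proc. 30th IEEE Conference on Decision and Control, 1991.
\bibitem{Weil} A. Weil, \emph{Th\'eorie des points proches sur les vari\'et\'es diff\'erentiables}, Colloque de G\'eom\'etrie Diff\'erentielle, Strasbourg, 1953.
\bibitem{Whitney} H. Whitney, \emph{Differentiable manifolds}, Ann. of Math. \textbf{37} (1936).
\end{thebibliography}

\end{document}
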